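\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\sP}{\mathscr P}
\newcommand{\sC}{\mathscr C}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Two-gradient phase transitions in thin films]
{A short proof of the sharp interface limit for two-gradient phase transitions in thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galv\~ao-Sousa and Millot studied the $\Gamma$-limit of a two-well energy with a second gradient
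perturbation, in a film whose thickness vanishes together with the width of the transition layers.
We give a short proof of their compactness theorem and of their theorems for the critical,
subcritical and supercritical regimes, under the same hypotheses. In all three regimes the lower
bound comes from one cut-off inequality on a rectangle, averaged over the vertical sections of the
film, and the upper bound comes from one explicit formula. As a by-product, their two partial
rigidity results extend to every pair of wells that admits no transversal interface in the bulk.
\end{abstract}

\maketitle

\section{Introduction}

A standard model for transitions between solid phases is the energy
$\int \eps^{-1}W(\nabla u)+\eps|\nabla^2u|^2\,dx$, where $W$ has several wells and $\eps$ is the
width of a transition layer. Its first order analogue converges to a multiple of the interfacial
area \cite{MM,M,St,FT}. For gradient fields the interfaces are constrained by rank-one
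compatibility \cite{BJ}, and optimal layers need not be one-dimensional. The sharp interface limit
for two wells is due to Conti, Fonseca and Leoni \cite{CFL}. Later work treats frame indifference
\cite{CS,DF}, periodic cell formulas in the plane without symmetry of $W$ \cite{D}, and wells that
depend on the position \cite{DDFS}.

In a film of thickness $h$ only the in-plane parts of the wells need to be compatible \cite{BhJ},
and the effect of a second gradient term depends on the ratio $h/\eps$ \cite{Sh,FFL}.
Galv\~ao-Sousa and Millot \cite{GM} analysed the resulting sharp interface limits. The purpose of
this paper is to prove their main results, Theorems~\ref{thm:comp}--\ref{thm:sup} below, in a
simpler way. We know of no earlier proof other than the original one.

\medskip

Let $\omega\subset\R^2$ be bounded, open and convex, and set $I:=(-\frac12,\frac12)$ and
$\Omega:=\omega\times I$. We write $x=(x',x_3)$, $\nabla':=(\partial_1,\partial_2)$,
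$\nabla_h:=(\partial_1,\partial_2,h^{-1}\partial_3)$ and $\nabla_h^2:=\nabla_h\nabla_h$. Matrices
are split into columns, $\xi=(\xi_1,\xi_2,\xi_3)=(\xi',\xi_3)$. The rescaled energy of the film is
\[
F^h_\eps(u):=\int_\Omega\frac1\eps W(\nabla_hu)+\eps|\nabla_h^2u|^2\,dx,
\qquad u\in H^2(\Omega;\R^3).
\]
The potential $W:\R^{3\times3}\to[0,\infty)$ is continuous, and:
\begin{itemize}
\item[$(H_1)$] $W$ has exactly two zeros $A\ne B$, and $A'-B'=2a\otimes\bar\nu$ with $a\in\R^3$,
$\bar\nu\in\mathbb S^1$;
\item[$(H_2)$] $C_1^{-1}|\xi|^p-C_1\le W(\xi)\le C_1|\xi|^p+C_1$ for some $p\ge2$ and $C_1>0$.
\end{itemize}
Let $\sC$ be the set of pairs $(u,b)\in W^{1,\infty}(\Omega;\R^3)\times L^\infty(\Omega;\R^3)$,
independent of $x_3$, such that
\[
(\nabla'u,b)=(1-\chi_E)A+\chi_EB
\]
for a set $E\subset\omega$ of finite perimeter in $\omega$. Throughout, $h_n\to0^+$ and
$\eps_n\to0^+$ are arbitrary sequences, and $F_n:=F^{h_n}_{\eps_n}$.

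\begin{theorem}[Compactness]\label{thm:comp}
Let $(H_1)$--$(H_2)$ hold and let $\sup_nF_n(u_n)<\infty$. Along a subsequence,
$u_n-\frac1{|\Omega|}\int_\Omega u_n\,dx\to u$ in $W^{1,p}$ and $h_n^{-1}\partial_3u_n\to b$ in
$L^p$, for some $(u,b)\in\sC$.
\end{theorem}

For the convergence results the wells are normalized as in \cite{GM}:
\begin{equation}\label{norm}
A=-B=(a,0,A_3).
\end{equation}
The remaining hypotheses are:
\begin{itemize}
\item[$(H_3)$] $C_2^{-1}\dist(\xi,\{A,B\})^p\le W(\xi)\le C_2\dist(\xi,\{A,B\})^p$ in a
neighborhood of $\{A,B\}$;
\item[$(H_4)$] $W(\xi_1,0,\xi_3)\le W(\xi)$ for every $\xi$;
\item[$(H_5)$] if $a=0$, then $W(\xi)$ depends only on $|\xi'|$ and $\xi_3$.
\end{itemize}
On $[L^1(\Omega;\R^3)]^2$ we define $\mathcal F_n(u,b):=F_n(u)$ if $u\in H^2(\Omega;\R^3)$ and
$b=h_n^{-1}\partial_3u$, and $\sP(u,b):=\Per_\omega(E)$ if $(u,b)\in\sC$. Both functionals equal
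$+\infty$ otherwise. All $\Gamma$-limits refer to the strong $L^1$-topology. For
$\zeta\in\R^{3\times2}$ and for maps $v$ from a planar domain to $\R^3$, we put
\[
\cW(\zeta):=W(\zeta_1,0,\zeta_2),\qquad \sA:=(a,A_3),\qquad e(v):=\cW(\nabla v)+|\nabla^2v|^2 .
\]
Thus the wells of $\cW$ are $\pm\sA$.

\begin{theorem}[Critical regime]\label{thm:crit}
Let $(H_1)$--$(H_5)$ and \eqref{norm} hold, and let $h_n/\eps_n\to\gamma\in(0,\infty)$. Then
$\mathcal F_n$ $\Gamma$-converges to $K_\gamma\sP$, where
\begin{equation}\label{Kg}
K_\gamma:=\inf\Big\{\frac1\gamma\int_{\ell I\times\gamma I}e(v)\,dy:\ \ell>0,\
v\in C^2(\ell I\times\gamma I;\R^3),\ \nabla v=\pm\sA\text{ near }\{y_1=\pm\tfrac\ell2\}\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}[Subcritical regime]\label{thm:sub}
Let $(H_1)$--$(H_5)$ and \eqref{norm} hold, and let $h_n/\eps_n\to0$. Then $\mathcal F_n$
$\Gamma$-converges to $K_0\sP$, where
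\begin{equation}\label{K0}
K_0:=\inf\Big\{\int_{-\ell}^{\ell}\cW(\phi)+|\phi_1'|^2+2|\phi_2'|^2\,dt:\ \ell>0,\
\phi\in C^1([-\ell,\ell];\R^{3\times2}),\ \phi(\pm\ell)=\pm\sA\Big\}.
\end{equation}
\end{theorem}

When $\eps_n\ll h_n$ one asks that the wells admit an interface that crosses the film:
\begin{equation}\label{compat}
a\ne0\quad\text{and}\quad A_3=\lambda a\quad\text{for some }\lambda\in\R .
\end{equation}
Let $\nu_\lambda:=(1,\lambda)/\sqrt{1+\lambda^2}$, and let $Q'_\lambda$ be the unit square centered
at $0$ with two sides normal to $\nu_\lambda$. Define
\begin{equation}\label{Kinf}
K_\infty:=\sqrt{1+\lambda^2}\ \inf\int_{Q'_\lambda}\ell\,\cW(\nabla v)+\frac1\ell|\nabla^2v|^2\,dy .
\end{equation}
The infimum runs over $\ell>0$ and over the maps $v\in C^2(\R^2;\R^3)$ that are $1$-periodic in the
direction $\nu_\lambda^\perp$ and satisfy $\nabla v=\pm\sA$ near $\{y\cdot\nu_\lambda=\pm\frac12\}$.
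(The statement in the arXiv version of \cite{GM} has $\pm\ell/2$ here. This is a misprint: the proofs
there use $\pm\frac12$.)

\begin{theorem}[Supercritical regime]\label{thm:sup}
Let $(H_1)$--$(H_4)$, \eqref{norm} and \eqref{compat} hold, and let $h_n/\eps_n\to\infty$. Then, for
some $c>0$,
\[
c\,K_\infty\sP\le\Gamma\text{-}\liminf_n\mathcal F_n\le\Gamma\text{-}\limsup_n\mathcal F_n
\le K_\infty\sP .
\]
If in addition $p=2$, $\lambda=0$ and $W(\xi',-\xi_3)=W(\xi',\xi_3)$ for all $\xi$, then
$\mathcal F_n$ $\Gamma$-converges to $K_\infty\sP$.
\end{theorem}

The proof in \cite{GM} follows the scheme of \cite{CFL}. In each regime it introduces an auxiliary
constant $K^\star$, an infimum over all sequences that converge to a flat interface. Scaling and
blow-up give a lower bound in terms of $K^\star$. Optimal sequences are then shown to concentrate
their energy and are modified in several stages, in order to compare $K^\star$ with the explicit
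constant.

We compare directly with the explicit constant. After dilation by $1/\eps$, a vertical section of
the film over a segment is a long rectangle. One cut-off on a box of unit length at each end turns
the section into a competitor for $K_\gamma$ (Lemma~\ref{lem:cut}). The cost of the cut-off is an
integral over these two boxes. Its average over all translates of the segment tends to zero for
\emph{every} convergent sequence of bounded energy, so no optimal sequences or good slices have to be
selected. What remains is a bound on the difference quotients of $\chi_E$, which gives the perimeter.
The other regimes need no new lower bound: we have $K_\gamma\ge K_0$, and a thick film is a stack of
films with a fixed ratio $h/\eps$.

The individual tools are classical. Compactness is a form of the argument of \cite{MM,M,FT}. For
slicing and the supremum over directions see \cite{Br}, and for their use with second order energies
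see \cite{FM}. Cutting off near the ends of a profile is standard, and more elaborate versions
appear in \cite{CFL,GM}. The recovery sequences are essentially those of \cite{GM}, built on the
signed distance as in \cite{M,St}, and are written here as a single formula. Reflection in the
symmetric case also comes from \cite{CFL,GM}; we carry it out by composing with a smooth fold. No
result of \cite{GM} or \cite{CFL} is used.

Section~\ref{sec:pre} collects elementary facts, and Section~\ref{sec:comp} proves
Theorem~\ref{thm:comp}. Section~\ref{sec:crit} contains the two main estimates and
Theorem~\ref{thm:crit}. Theorems~\ref{thm:sub} and~\ref{thm:sup} are deduced from the same estimates
in Sections~\ref{sec:sub} and~\ref{sec:sup}. The last subsection, which is not needed for these
theorems, proves rigidity whenever \eqref{compat} fails.

\section{Preliminaries}\label{sec:pre}

Let $G$ be continuous, vanish at $A$ and $B$, and satisfy $|G(\xi)|\le C(1+|\xi|^p)$. Consider
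separately a neighborhood of the wells, a neighborhood of infinity, and the remaining compact set,
on which $\min W>0$. Then $(H_1)$--$(H_2)$ give
\begin{equation}\label{GW}
|G|\le\eta+C_\eta W\qquad\text{for every }\eta>0 .
\end{equation}
Under $(H_3)$ the same splitting gives
\begin{equation}\label{equiv}
C^{-1}\dist(\xi,\{A,B\})^p\le W(\xi)\le C\dist(\xi,\{A,B\})^p\qquad\text{for all }\xi .
\end{equation}
We fix $\Phi\in C_c^\infty(\R^{3\times3};[0,1])$ equal to $0$ near $A$ and to $1$ near $B$. The
support of $\nabla\Phi$ is compact and avoids the wells, so
\begin{equation}\label{Phi}
|\nabla\Phi|\le C\sqrt W .
\end{equation}
Finally, $F^h_{\eps'}\le\max\{\eps/\eps',\eps'/\eps\}F^h_\eps$. Hence the upper and lower
$\Gamma$-limits do not change if $\eps_n$ is replaced by $\eps_n'$ with $\eps_n'/\eps_n\to1$.

For the rest of this section we assume $(H_1)$, $(H_2)$ and \eqref{norm}. Let
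$S_\gamma:=\R\times\gamma I$. A \emph{profile} is a map $v:S_\gamma\to\R^3$, of class $H^2$ on
bounded rectangles, such that $\nabla v=\pm\sA$ when $\pm y_1$ is large. We call it \emph{smooth} if
it is smooth on $\overline{S_\gamma}$.

\begin{lemma}\label{lem:prof}
For $\gamma\in(0,\infty)$, the infimum of $\gamma^{-1}\int_{S_\gamma}e(v)\,dy$ equals $K_\gamma$,
whether it is taken over all profiles or over smooth ones. Moreover $0<K_0\le K_\gamma<\infty$.
\end{lemma}

\begin{proof}
A competitor of finite energy in \eqref{Kg} extends affinely to a profile, and a smooth profile
restricts to a competitor. Given any profile $v$, mollify $s\,v(\cdot/s)$ and let $s\to1^+$. This
yields smooth profiles that have gradient $\pm\sA$ outside a fixed rectangle and converge to $v$ in
$H^2$ of that rectangle. In two dimensions $H^2\subset W^{1,p}$, so the energies converge by $(H_2)$.
Smooth profiles exist, so $K_\gamma<\infty$.

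If $v$ is a smooth profile, then $\phi=\nabla v(\cdot,y_2)$ is admissible in \eqref{K0} for each
$y_2$, and $|\nabla^2v|^2\ge|\phi_1'|^2+2|\phi_2'|^2$. Hence $K_\gamma\ge K_0$. For any $\phi$
admissible in \eqref{K0}, \eqref{Phi} gives
$1\le\int|\frac d{dt}\Phi(\phi_1,0,\phi_2)|\,dt\le C\int\cW(\phi)+|\phi'|^2\,dt$. Hence $K_0>0$.
\end{proof}

We call $(u,b)\in\sC$ \emph{regular} if $E=O\cap\omega$ for a smooth open set $O\subset\R^2$ whose
boundary $\Sigma$ is compact if $a=0$, and is a finite union of lines $\{x_1=\alpha_i\}$ if $a\ne0$.

\begin{lemma}\label{lem:dense}
Let $(u,b)\in\sC$. If $a\ne0$, then $\chi_E$ depends only on $x_1$. In all cases $(u,b)$ is the
$L^1$-limit of regular pairs with $\limsup_k\cH(\Sigma_k\cap\overline\omega)\le\Per_\omega(E)$.
\end{lemma}

\begin{proof}
Let $a\ne0$. Since $\partial_2u=0$ and $\omega$ is convex, $u$ depends only on $x_1$, and so does
$\chi_E$. Let $(\alpha_-,\alpha_+)$ be the projection of $\omega$ on the first axis. The jumps
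$\alpha_i$ of $\chi_E$ are locally finite in this interval, and
$\Per_\omega(E)=\sum_i\cH(\omega\cap\{x_1=\alpha_i\})$. Keep only the jumps in
$(\alpha_-+\frac1k,\alpha_+-\frac1k)$, prolong the two outermost phases, and integrate in $x_1$ to
define $u_k$. Each line $\{x_1=\alpha_i\}$ meets $\partial\omega$ in only two points, so the claim
follows.

Let $a=0$. Then $u$ is constant and only $E$ has to be approximated, which is classical. Since
$\omega$ is a Lipschitz domain, $\chi_E$ extends to a compactly supported $f\in BV(\R^2)$ with
$|Df|(\partial\omega)=0$ \cite[Proposition~3.21]{AFP}. Its mollifications satisfy
$\limsup_k\int_{\overline\omega}|\nabla f_k|\,dx'\le\Per_\omega(E)$. By the coarea formula, Fatou's
lemma and Sard's theorem, some $t\in(0,1)$ is a regular value of every $f_k$ and satisfies
$\liminf_k\cH(\{f_k=t\}\cap\overline\omega)\le\Per_\omega(E)$. Take $O_k=\{f_k>t\}$ along a
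subsequence.
\end{proof}

\section{Compactness}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Set $Z_n:=\nabla_{h_n}u_n$ and $\theta_n:=\Phi(Z_n)$. By \eqref{Phi},
\[
\int_\Omega|\nabla_{h_n}\theta_n|\,dx\le C\int_\Omega\sqrt{W(Z_n)}\,|\nabla^2_{h_n}u_n|\,dx
\le CF_n(u_n)\le C .
\]
So a subsequence of $\theta_n$ converges in $L^1$, and by boundedness in $L^p$, to some
$\theta\in BV(\Omega)$ with $\partial_3\theta=0$. We have $\int_\Omega W(Z_n)\,dx\le C\eps_n$.
Applying \eqref{GW} to
\[
G(\xi):=\big|\xi-A-\Phi(\xi)(B-A)\big|^p+\Phi(\xi)\big(1-\Phi(\xi)\big)
\]
gives $\int_\Omega G(Z_n)\,dx\to0$. Therefore $\theta=\chi_E(x')$ for a set $E$ of finite perimeter
in $\omega$, and $Z_n\to Z:=(1-\chi_E)A+\chi_EB$ in $L^p$. In particular $\nabla u_n\to(Z',0)$ in
$L^p$, and Poincar\'e's inequality completes the proof.
\end{proof}

\section{$\Gamma$-convergence in the critical regime}\label{sec:crit}

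In this section we assume $(H_1)$--$(H_5)$ and \eqref{norm}. The two propositions are stated so that
they apply in all three regimes.

\subsection{The $\Gamma$-liminf inequality}

We write $\psi(t):=t^2+t^p$.

\begin{lemma}\label{lem:cut}
Let $0<\gamma\le\bar\gamma$ and $L>2$. Set $R:=(0,L)\times\gamma I$, $R_-:=(0,1)\times\gamma I$ and
$R_+:=(L-1,L)\times\gamma I$. For all $v\in H^2(R;\R^3)$ and $\sigma_-,\sigma_+\in\{-1,1\}$,
\begin{equation}\label{cut}
\gamma K_\gamma\frac{|\sigma_+-\sigma_-|}2\le\int_Re(v)\,dy
+C\sum_\pm\int_{R_\pm}\psi(|\nabla v-\sigma_\pm\sA|)+|\nabla^2v|^2\,dy ,
\end{equation}
where $C$ depends only on $W$ and $\bar\gamma$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\sigma_+=\sigma_-$. Replacing $v$ by $-v(L-y_1,-y_2)$ preserves the
energy and exchanges the two ends, so we may assume that $\sigma_\pm=\pm1$.

Fix $\vartheta\in C^\infty(\R;[0,1])$ with $\vartheta=0$ on $(-\infty,\frac13]$ and $\vartheta=1$ on
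$[\frac23,\infty)$. On $R_-$ write $v=-\sA y+c+w$, where $c$ is constant and $w$ has mean zero.
Replace $w$ by $\vartheta(y_1)w$, and extend by $-\sA y+c$ to $\{y_1\le0\}$. By \eqref{equiv}, the
new energy in $R_-$ is at most
\[
\int_{R_-}C|\nabla(\vartheta w)|^p+|\nabla^2(\vartheta w)|^2\,dy
\le C\int_{R_-}\psi(|w|)+\psi(|\nabla w|)+|\nabla^2w|^2\,dy .
\]
Poincar\'e's inequality on the unit square, rescaled in $y_2$, gives
$\|w\|_{L^q(R_-)}\le C(1+\gamma)\|\nabla w\|_{L^q(R_-)}$ for $q=2,p$. This absorbs the term
$\psi(|w|)$. Proceed in the same way on $R_+$, with $\sA$ and $\vartheta(L-y_1)$. The result is a
profile whose energy is at most the right-hand side of \eqref{cut}, and Lemma~\ref{lem:prof} applies.
\end{proof}

\begin{proposition}\label{prop:low}
Suppose that $h_n/\eps_n=N_n\gamma_n$, where the $N_n$ are positive integers and
$\sup_n\gamma_n<\infty$. If $0<K\le K_{\gamma_n}$ for all $n$, then
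$\Gamma\text{-}\liminf_n\mathcal F_n\ge K\sP$.
\end{proposition}

\begin{proof}
Let $(u_n,h_n^{-1}\partial_3u_n)\to(u,b)$ in $L^1$. We may assume that $F_n(u_n)$ has a finite
limit. By Theorem~\ref{thm:comp}, $(u,b)\in\sC$ and, along a subsequence,
$Z_n:=\nabla_{h_n}u_n\to Z=\sigma A$ in $L^p$, where $\sigma:=1-2\chi_E$. Set
\[
f_n(x'):=\int_I\frac1{\eps_n}W(Z_n)+\eps_n|\nabla^2_{h_n}u_n|^2\,dx_3 .
\]
Along a further subsequence, $f_n\,dx'$ converges weakly$^*$ to a measure $\mu$ on $\omega$, and
$\mu(\omega)\le\lim_nF_n(u_n)$. It suffices to show that $K|D\chi_E|\le\mu$.

\smallskip
\noindent\emph{Step 1: one section.} Let $\nu=(1,0)$ if $a\ne0$, and let $\nu\in\mathbb S^1$ be
arbitrary if $a=0$. By \eqref{norm}, $(H_4)$ and $(H_5)$,
\begin{equation}\label{proj}
(A'\nu,A_3)=\sA\qquad\text{and}\qquad\cW(\xi'\nu,\xi_3)\le W(\xi)\quad\text{for all }\xi .
\end{equation}
Indeed, if $a=0$ then $W(\xi)=W(\xi'\nu,\xi'\nu^\perp,\xi_3)$ by $(H_5)$.

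Fix $\varphi\in C^1_c(\omega)$ and $0<r<\dist(\supp\varphi,\partial\omega)$, and take $n$ so large
that $r>2\eps_n$. For a.e.\ $x'\in\supp\varphi$, the section
\[
v(y):=\frac1{\eps_n}u_n\Big(x'+\eps_ny_1\nu,\frac{\eps_n}{h_n}y_2\Big),
\qquad y\in\Big(0,\frac r{\eps_n}\Big)\times\frac{h_n}{\eps_n}I,
\]
is of class $H^2$. At corresponding points, $\nabla v=(Z_n'\nu,Z_{n,3})$ and
$|\nabla^2v|\le\eps_n|\nabla_{h_n}^2u_n|$. Divide the domain of $v$ into $N_n$ horizontal rectangles
of height $\gamma_n$. Apply Lemma~\ref{lem:cut} to each of them, with $\sigma_-=\sigma(x')$ and
$\sigma_+=\sigma(x'+r\nu)$. Add the inequalities and divide by $h_n/\eps_n$. In view of \eqref{proj}
we obtain
\begin{equation}\label{seg}
K|\chi_E(x'+r\nu)-\chi_E(x')|\le\int_0^rf_n(x'+s\nu)\,ds+C\rho_n^{\nu}(x')+C\rho_n^{-\nu}(x'+r\nu),
\end{equation}
where
\[
\rho_n^\nu(x'):=\int_0^1\!\!\int_I\psi\big(|Z_n(x'+\eps_ns\nu,x_3)-Z(x')|\big)
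+\eps_n^2\big|\nabla_{h_n}^2u_n(x'+\eps_ns\nu,x_3)\big|^2\,dx_3\,ds .
\]

\smallskip
\noindent\emph{Step 2: averaging.} For compact $\omega'\subset\omega$ and large $n$, Fubini's theorem
gives
\[
\int_{\omega'}\rho_n^{\pm\nu}\,dx'\le C\int_\Omega\psi(|Z_n-Z|)\,dx
+C\sup_{|z|\le\eps_n}\int_{\omega'}|\chi_E(x'+z)-\chi_E(x')|\,dx'+\eps_nF_n(u_n).
\]
All three terms tend to $0$. Multiply \eqref{seg} by $|\varphi(x')|$, integrate, and let
$n\to\infty$:
\[
K\Big|\int_\omega\chi_E(x')\big(\varphi(x'-r\nu)-\varphi(x')\big)\,dx'\Big|
\le\int_0^r\!\!\int_\omega|\varphi(x'-s\nu)|\,d\mu(x')\,ds .
\]
Dividing by $r$ and letting $r\to0$ gives
$K|\int_\omega\chi_E\,\partial_\nu\varphi\,dx'|\le\int_\omega|\varphi|\,d\mu$. Since $\varphi$ is
arbitrary,
\[
K|\nu\cdot D\chi_E|\le\mu .
\]
If $a\ne0$ we are done, because $\chi_E$ depends only on $x_1$. If $a=0$, write
$D\chi_E=\nu_E|D\chi_E|$ with $|\nu_E|=1$. The density of $\mu$ with respect to $|D\chi_E|$ is a.e.\
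at least $K|\nu\cdot\nu_E|$, simultaneously for all $\nu$ in a countable dense subset of
$\mathbb S^1$. It is therefore at least $K$.
\end{proof}

\subsection{The $\Gamma$-limsup inequality}

\begin{proposition}\label{prop:up}
Let $\gamma_n:=h_n/\eps_n$. Let $v$ be of class $C^2$ on every $\overline{S_{\gamma_n}}$, with
$\nabla v$ bounded on $\bigcup_nS_{\gamma_n}$. Suppose that $\nabla v=\pm\sA$ on
$S_{\gamma_n}\cap\{\pm y_1\ge L_n\}$, where
\[
\eps_nL_n\to0,\qquad\text{and that}\qquad\frac1{\gamma_n}\int_{S_{\gamma_n}}e(v)\,dy\to\kappa<\infty .
\]
Then $\Gamma\text{-}\limsup_n\mathcal F_n\le\kappa\sP$ on $\sC$.
\end{proposition}

\begin{proof}
The upper $\Gamma$-limit is lower semicontinuous \cite[Proposition~6.8]{DM}. By
Lemma~\ref{lem:dense}, it is thus enough to bound it by $\kappa\,\cH(\Sigma\cap\overline\omega)$ at a
regular pair $(u,b)$. If $\Sigma=\emptyset$, take $u_n=u+h_nx_3b$. Otherwise let $d$ be the signed
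distance to $\Sigma$, negative in $O$. For some $\delta>0$, on $\{|d|<\delta\}$ the function $d$ is
smooth, $\nabla^2d$ is bounded, $|\nabla d|=1$ and $(\nabla^2d)\nabla d=0$. For small $t$, the set
$\omega\cap\{d=t\}$ lies in the image of $\{z\in\Sigma:\dist(z,\omega)\le|t|\}$ under the map
$z\mapsto z+t\nabla d(z)$, which multiplies lengths by $1+O(t)$. Hence
\begin{equation}\label{level}
\limsup_{t\to0}\cH(\omega\cap\{d=t\})\le\cH(\Sigma\cap\overline\omega).
\end{equation}

For $n$ so large that $\eps_nL_n<\delta$, we set
\[
u_n(x):=\tau\eps_n\,v(y)+c,\qquad y:=\Big(\frac{d(x')}{\eps_n},\tau\gamma_nx_3\Big).
\]
If $a=0$, then $\tau=1$ and $c$ is a constant. If $a\ne0$, then $\tau$ and $c$ are constant on each
slab of points whose nearest interface is $\{x_1=\alpha_i\}$, and $\tau=\pm1$ is determined by
$d=\tau(x_1-\alpha_i)$. In both cases
\[
\nabla_{h_n}u_n=\big(\tau\,\partial_1v(y)\otimes\nabla d,\ \partial_2v(y)\big),
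\]
which equals $(\nabla'u,b)$ outside the layer $\{|d|<\eps_nL_n\}$. Near the common face of two
adjacent slabs, the two expressions for $u_n$ are therefore affine with the same gradient. We choose
the constants $c$ one after another so that these expressions agree. Then $u_n\in H^2(\Omega;\R^3)$,
and we add a constant so that $u_n$ and $u$ have the same mean. The layer shrinks and $\nabla v$ is
bounded, so $u_n\to u$ in $W^{1,p}$ and $h_n^{-1}\partial_3u_n\to b$ in $L^p$.

The energy density vanishes outside the layer. Inside it,
\[
W(\nabla_{h_n}u_n)=\cW(\nabla v(y)),\qquad
|\nabla_{h_n}^2u_n|^2=\eps_n^{-2}|\nabla^2v(y)|^2+|\partial_1v(y)|^2|\nabla^2d|^2 .
\]
The first identity uses $\tau\nabla d=(1,0)$ if $a\ne0$, and $(H_5)$ if $a=0$. The second uses
$(\nabla^2d)\nabla d=0$. By the coarea formula,
\[
F_n(u_n)\le\frac1{\gamma_n}\int_{(-L_n,L_n)\times\gamma_nI}e(v)(y)\,
\cH\big(\omega\cap\{d=\eps_ny_1\}\big)\,dy+C\eps_n ,
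\]
and \eqref{level} gives $\limsup_nF_n(u_n)\le\kappa\,\cH(\Sigma\cap\overline\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
As noted in Section~\ref{sec:pre}, we may assume that $\eps_n=h_n/\gamma$. The lower bound is
Proposition~\ref{prop:low} with $N_n=1$ and $K=K_\gamma$. For the upper bound, apply
Proposition~\ref{prop:up} to a smooth profile on $S_\gamma$ and take the infimum, using
Lemma~\ref{lem:prof}.
\end{proof}

\section{$\Gamma$-convergence in the subcritical regime}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The lower bound is Proposition~\ref{prop:low} with $N_n=1$ and $K=K_0$, since $K_0\le K_{\gamma_n}$.

For the upper bound, extend the competitors in \eqref{K0} by constants and mollify. This shows that
$K_0$ is also the infimum over smooth $\phi:\R\to\R^{3\times2}$ with $\phi(t)=\pm\sA$ for large
$\pm t$. For such a $\phi$ put $v(y):=\int_0^{y_1}\phi_1\,dt+y_2\phi_2(y_1)$. Then $\nabla v=\pm\sA$
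for large $\pm y_1$. Since $\gamma_n=h_n/\eps_n\to0$ and $e(v)$ is continuous,
\[
\frac1{\gamma_n}\int_{S_{\gamma_n}}e(v)\,dy\to\int_\R e(v)(t,0)\,dt
=\int_\R\cW(\phi)+|\phi_1'|^2+2|\phi_2'|^2\,dt .
\]
Apply Proposition~\ref{prop:up} and take the infimum over $\phi$.
\end{proof}

\section{$\Gamma$-convergence in the supercritical regime}\label{sec:sup}

In this section $h_n/\eps_n\to\infty$. Note that $(H_5)$ is void under \eqref{compat}.

\subsection{The $\Gamma$-liminf inequality}

Assume $(H_1)$--$(H_5)$ and \eqref{norm}, and fix $\gamma\in(0,\infty)$. Let
$N_n:=\lceil h_n/(\gamma\eps_n)\rceil$. Since $N_n\to\infty$, we may replace $\eps_n$ by
$h_n/(N_n\gamma)$. Proposition~\ref{prop:low} then gives
\begin{equation}\label{suplow}
\Gamma\text{-}\liminf_n\mathcal F_n\ge K_\gamma\sP\qquad\text{for every }\gamma\in(0,\infty).
\end{equation}

\subsection{The $\Gamma$-limsup inequality}

Assume also \eqref{compat}. A \emph{periodic profile} is a map $v\in C^2(\R^2;\R^3)$ that is
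invariant under translation by $T(-\lambda,1)$ for some $T>0$, and satisfies $\nabla v=\pm\sA$ on
$\{\pm(y_1+\lambda y_2)\ge L\}$ for some $L$. We claim that
\begin{equation}\label{per}
K_\infty=\inf\Big\{\frac1T\int_{\R\times(0,T)}e(v)\,dy:\ v\text{ a periodic profile with period }T\Big\}.
\end{equation}
Indeed, take a competitor $(\ell,\tilde v)$ in \eqref{Kinf}, continued affinely outside
$\{|y\cdot\nu_\lambda|<\frac12\}$. Then $v=\ell\,\tilde v(\cdot/\ell)$ is a periodic profile with
$T=\ell/\sqrt{1+\lambda^2}$. The two expressions to be minimized agree, because $\R\times(0,T)$ is a
fundamental domain for the translation. Conversely, every periodic profile has this form once $T$ is
replaced by a large multiple. Smoothing the kink of $|y_1+\lambda y_2|\,a$ gives a periodic profile,
so $K_\infty<\infty$.

For a periodic profile, $\nabla v$ is bounded and $t\mapsto\int_\R e(v)(y_1,t)\,dy_1$ is
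$T$-periodic. The averages of this function over $\gamma_nI$, where $\gamma_n=h_n/\eps_n$, converge
to its mean. Proposition~\ref{prop:up} applies with $L_n=L+|\lambda|\gamma_n$, since
$\eps_nL_n=\eps_nL+|\lambda|h_n\to0$. Hence
\begin{equation}\label{supup}
\Gamma\text{-}\limsup_n\mathcal F_n\le K_\infty\sP\qquad\text{on }\sC .
\end{equation}
Comparison with \eqref{suplow} shows that $0<K_0\le K_\gamma\le K_\infty$. The first part of
Theorem~\ref{thm:sup} follows, with $c=K_0/K_\infty$.

\subsection{The symmetric case}

By \eqref{suplow} and \eqref{supup}, the next lemma completes the proof of Theorem~\ref{thm:sup}.

\begin{lemma}\label{lem:fold}
If $p=2$, $\lambda=0$ and $W$ is even in $\xi_3$, then
$K_\infty\le\liminf_{\gamma\to\infty}K_\gamma$.
\end{lemma}

\begin{proof}
Here $\sA=(a,0)$, so \eqref{equiv} gives
\begin{equation}\label{shrink}
\cW(\zeta_1,s\zeta_2)+|\zeta_2|^2\le C\,\cW(\zeta)\qquad\text{for }|s|\le1 .
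\end{equation}
Let $\gamma\ge9$, let $v$ be a smooth profile on $S_\gamma$, and put
$g(t):=\int_\R e(v)(y_1,t)\,dy_1$. For $0<r<\frac\gamma2-1$, let $\beta:\R\to\R$ be the odd function
with
\[
\beta(t)=t\ \text{ on }[0,r],\qquad\beta(t)=r+\sin(t-r)\ \text{ on }[r,r+\tfrac\pi2],\qquad
\beta(2r+\pi-t)=\beta(t).
\]
It is of class $C^2$ and has period $4r+2\pi$, with $|\beta|\le r+1$ and $|\beta'|,|\beta''|\le1$.
So $w(y):=v(y_1,\beta(y_2))$ is a periodic profile. Its derivatives are
\[
\nabla w=(\partial_1v,\beta'\partial_2v),\quad\partial_{11}^2w=\partial_{11}^2v,\quad
\partial^2_{12}w=\beta'\partial^2_{12}v,\quad
\partial_{22}^2w=(\beta')^2\partial_{22}^2v+\beta''\partial_2v .
\]
By \eqref{shrink}, $e(w)(y)\le Ce(v)(y_1,\beta(y_2))$ everywhere. Where $\beta$ is affine,
$\beta'=\pm1$, and the symmetry of $W$ gives $e(w)(y)=e(v)(y_1,\beta(y_2))$. Thus \eqref{per} yields
\[
(2r+\pi)K_\infty\le\int_{-r}^rg\,dt+C\int_0^{\pi/2}g(r+\sin t)+g(-r-\sin t)\,dt .
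\]
Averaging over $r\in(\frac\gamma2-1-\sqrt\gamma,\frac\gamma2-1)$ gives
$(\gamma-2\sqrt\gamma)K_\infty\le(1+C\gamma^{-1/2})\int_{S_\gamma}e(v)\,dy$. Take the infimum over
$v$, divide by $\gamma$, and let $\gamma\to\infty$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:crit} and~\ref{thm:sub} and the first part of Theorem~\ref{thm:sup} hold without
$(H_3)$. In their proofs it enters only in Lemma~\ref{lem:cut}, through the bound
$\cW(\pm\sA+\zeta)\le C|\zeta|^p$. Continuity and $(H_2)$ give
$\cW(\pm\sA+\zeta)\le\eta+C_\eta|\zeta|^p$ instead. This adds $2\eta$ to the right-hand side of
\eqref{seg}, and one lets $\eta\to0$ after $n\to\infty$ and before $r\to0$.
\end{remark}

\subsection{Some rigidity properties}

When \eqref{compat} fails, \cite{GM} proves that the limits are trivial in two cases: for $a=0$ with
$\eps_n\le Ch_n^p$, and for certain diagonal, strongly incompatible wells with $p=2$. Inequality
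\eqref{suplow} removes these restrictions.

\begin{theorem}\label{thm:rigid}
Let $(H_1)$--$(H_3)$ and \eqref{norm} hold with $A_3\notin\R a$, and let $h_n/\eps_n\to\infty$. If
$\sup_nF_n(u_n)<\infty$, then a subsequence of $\nabla_{h_n}u_n$ converges in $L^p$ to $A$ or to $B$.
\end{theorem}

\begin{proof}
By \eqref{equiv} we may take $W=\dist(\cdot,\{A,B\})^p$, which satisfies $(H_4)$ and $(H_5)$. We show
that $K_\gamma\ge c\gamma^{1/p}$ for $\gamma\ge1$. Then \eqref{suplow} forces $\Per_\omega(E)=0$ for
the limit given by Theorem~\ref{thm:comp}, and the claim follows since $\omega$ is connected.

Choose $z\in\R^3$ with $z\cdot a=0$ and $z\cdot A_3=1$. Let $v$ be a smooth profile on $S_\gamma$
with energy $\mathcal E:=\int_{S_\gamma}e(v)\,dy$, and put $w:=z\cdot v$. Then
\[
|\partial_1w|^p+\dist(\partial_2w,\{-1,1\})^p+|\partial_{22}^2w|^2\le Ce(v).
\]
Fix a nonnegative $k\in C_c^\infty(I)$ with integral $1$. The function
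$m(t):=\int_I\partial_2w(t,\gamma s)k(s)\,ds$ passes from $-1$ to $1$. Let $J:=\{|m|<\frac12\}$.

For $t\in J$, we have $|\partial_2w(t,\cdot)|<\frac12$ at some point. On a unit subinterval of
$\gamma I$ containing that point, either $\int|\partial_{22}^2w|^2\,dy_2\ge\frac1{16}$ or
$|\partial_2w|\le\frac34$ throughout. Hence $|J|\le C\mathcal E$. Integration by parts gives
$m'(t)=-\gamma^{-1}\int_I\partial_1w(t,\gamma s)k'(s)\,ds$, so
$\int_\R|m'|^p\,dt\le C\gamma^{-p-1}\mathcal E$. By H\"older's inequality,
\[
1\le\Big(\int_J|m'|\,dt\Big)^p\le|J|^{p-1}\int_\R|m'|^p\,dt\le C\gamma^{-p-1}\mathcal E^p .
\]
That is, $\mathcal E/\gamma\ge c\gamma^{1/p}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free
Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BJ} J. M. Ball, R. D. James, Fine phase mixtures as minimizers of energy,
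\emph{Arch. Rational Mech. Anal.} 100 (1987), 13--52.

\bibitem{BhJ} K. Bhattacharya, R. D. James, A theory of thin films of martensitic materials with
applications to microactuators, \emph{J. Mech. Phys. Solids} 47 (1999), 531--576.

\bibitem{Br} A. Braides, \emph{$\Gamma$-convergence for Beginners}, Oxford University Press, 2002.

\bibitem{CFL} S. Conti, I. Fonseca, G. Leoni, A $\Gamma$-convergence result for the two-gradient
theory of phase transitions, \emph{Comm. Pure Appl. Math.} 55 (2002), 857--936.

\bibitem{CS} S. Conti, B. Schweizer, Rigidity and Gamma convergence for solid-solid phase transitions
with $SO(2)$ invariance, \emph{Comm. Pure Appl. Math.} 59 (2006), 830--868.

\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DDFS} E. Davoli, J. Deutsch, M. Friedrich, K. Stinson, Solid-solid phase transitions with
space-dependent wells, arXiv:2607.15133.

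\bibitem{DF} E. Davoli, M. Friedrich, Two-well rigidity and multidimensional sharp-interface limits
for solid-solid phase transitions, arXiv:1810.06298.

\bibitem{D} J. Deutsch, A note on the recovery sequence in the double gradient model for phase
transitions, arXiv:2510.01893.

\bibitem{FFL} I. Fonseca, G. Francfort, G. Leoni, Thin elastic films: the impact of higher order
perturbations, \emph{Quart. Appl. Math.} 65 (2007), 69--98.

\bibitem{FM} I. Fonseca, C. Mantegazza, Second order singular perturbation models for phase
transitions, \emph{SIAM J. Math. Anal.} 31 (2000), 1121--1143.

\bibitem{FT} I. Fonseca, L. Tartar, The gradient theory of phase transitions for systems with two
potential wells, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 89--102.

\bibitem{GM} B. Galv\~ao-Sousa, V. Millot, A two-gradient approach for phase transitions in thin
films, arXiv:1008.3095.

\bibitem{M} L. Modica, The gradient theory of phase transitions and the minimal interface criterion,
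\emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MM} L. Modica, S. Mortola, Un esempio di $\Gamma$-convergenza,
\emph{Boll. Un. Mat. Ital. B} 14 (1977), 285--299.

\bibitem{Sh} Y. C. Shu, Heterogeneous thin films of martensitic materials,
\emph{Arch. Ration. Mech. Anal.} 153 (2000), 39--90.

\bibitem{St} P. Sternberg, The effect of a singular perturbation on nonconvex variational problems,
\emph{Arch. Rational Mech. Anal.} 101 (1988), 209--260.

\end{thebibliography}

\end{document}
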